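\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation and Terminology}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\title[Finite endomorphisms of affine varieties]
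{The product conjecture for finite endomorphisms of affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The product conjecture predicts that a smooth factorial affine variety with constant units and negative logarithmic Kodaira dimension splits off an affine line as soon as it has a finite endomorphism of degree at least two.
We disprove it in every dimension at least five.
The examples are simply connected, so passing to an \'etale cover does not repair the statement.
Their endomorphisms act along a fibration of relative dimension two.
This is the least possible: we prove the conjecture, in all dimensions, when the endomorphism descends to an automorphism of an affine variety of one dimension less.
The proofs use the topology of spaces of rational functions, a torsion Chern class, and the monodromy of affine Lefschetz pencils.
\end{abstract}

\maketitle
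\tableofcontents

\section{Introduction}

The base field is $\C$.
Let $X$ be a smooth affine variety and $f:X\to X$ a finite endomorphism of degree at least two.
If $X$ is a curve, then it is $\A^1$ or $\G_m$ by the Hurwitz formula.
In higher dimensions, the evident examples are the products $W\times\A^1$ and $W\times\G_m$, with $f$ acting on the second factor.
One can twist them by line bundles or by finite \'etale covers.
The conjecture below says that a true product remains when such twists are ruled out.
As far as we know, it goes back to the work of Gurjar and Zhang on affine surfaces; see \cite{JSXZ} and the references there.
We write $\overline{\kappa}$ for the logarithmic Kodaira dimension.

\begin{conjecture}\label{conj}(Product Conjecture)
Let $X$ be a smooth affine variety with a finite endomorphism of degree at least two.
Suppose $\Pic(X)=0$, $\OO(X)^*=\C^*$ and $\overline{\kappa}(X)=-\infty$.
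Then $X\cong W\times\A^1$ for some variety $W$.
\end{conjecture}

\begin{remark}
The closest earlier results known to us are the following.
\begin{itemize}
\item[(i)] Conjecture \ref{conj} holds for surfaces. Indeed, the three conditions on $X$ then characterize $\A^2$, by the work of Fujita, Miyanishi and Sugie (cf.~\cite{Miy}).
\item[(ii)] Smooth affine surfaces with a non-invertible finite endomorphism, without these conditions, are studied by Jia, Shibata, Xie and Zhang \cite{JSXZ}.
\item[(iii)] Over a projective base, Amerik \cite{Am} and Amerik--Kuznetsova \cite{AK} obtained splitting theorems for projective bundles with a non-invertible endomorphism over the base.
\end{itemize}
\end{remark}

We have two main results, Theorems \ref{main-counter} and \ref{main-curve}.
The first one answers Conjecture \ref{conj} in the negative.

\begin{theorem}\label{main-counter}
Let $n\ge 5$ and $q\ge 3$.
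Then there is a smooth affine variety $X$ of dimension $n$ with the following properties.
\begin{itemize}
\item[(1)] $X$ is simply connected, $\Pic(X)=0$, $\OO(X)^*=\C^*$ and $\overline{\kappa}(X)=-\infty$.
\item[(2)] $X$ is the total space of a rank two vector bundle over a smooth affine variety $Y$, and it has a finite endomorphism over $Y$ of degree $q^2$.
\item[(3)] Every algebraic $\G_a$-action on $X$ has a fixed point.
\end{itemize}
In particular, no connected finite \'etale cover of $X$ is of the form $W\times\A^1$ or $W\times\G_m$, and Conjecture \ref{conj} fails in dimension $n$.
\end{theorem}

The fibres in Theorem \ref{main-counter} (2) are surfaces.
With curves in their place, the conjecture is true.

\begin{theorem}\label{main-curve}
Let $X$ be a smooth affine variety with $\Pic(X)=0$ and $\OO(X)^*=\C^*$, and let $f:X\to X$ be finite of degree at least two.
Suppose $\pi\circ f=g\circ\pi$, where $\pi:X\to B$ is a dominant morphism to an affine variety of dimension $\dim(X)-1$ and $g$ is an automorphism of $B$.
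Then $X\cong W\times\A^1$ for some affine variety $W$.
\end{theorem}

We explain where the examples come from.
A finite homogeneous endomorphism of a rank two bundle is a family of pairs of binary forms with non-zero resultant, taken up to conjugation.
Amerik \cite{Am} used the fact that the quotient of this parameter space is affine, so that a projective base is mapped to a point.
An affine base can instead be so large that it sees the low-degree topology of the whole parameter space.
By Segal's theorem \cite{Seg}, the pairs of resultant one form a simply connected variety with finite $\pi_2$.
On the other hand, the finite symmetry group of $(x^q,y^q)$ makes the second Chern class of the universal bundle a non-zero torsion class; see Proposition \ref{prop-univ}.
Detecting torsion classes on approximations of classifying spaces is the method of Godeaux--Serre, Atiyah--Hirzebruch \cite{AH} and Totaro \cite{Tot}.

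We then cut the base down to a variety of general type.
As in the cancellation theorem of Iitaka and Fujita \cite{IF}, this forces any $\A^1$-factor into the fibres, where the Chern class obstructs it.
That proves the theorem for $n\ge 6$.
For $n=5$ the bundle becomes topologically trivial.
We recover the obstruction from the monodromy of a pencil, in the spirit of Griffiths \cite{Gri}; see Proposition \ref{prop-three}.

Our methods do not decide the two remaining dimensions.

\begin{question}
Does Conjecture \ref{conj} hold when $\dim(X)=3$ or $4$?
\end{question}

\section{Preliminaries}

\begin{notation*}
Varieties are irreducible.
Morphisms, vector bundles and their sections are algebraic.
Homotopy and (co)homology groups refer to the Euclidean topology, and $c_2(E)$ is taken in $H^4(-,\Z)$.
We identify a vector bundle with its total space.
A smooth variety is {\it of general type} if a smooth projective model of it is so.
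\end{notation*}

\begin{definition}
Let $E$ be a rank two vector bundle over a variety $Y$.
A {\it $q$-map} of $E$ is a morphism $f:E\to E$ over $Y$ which is given on each fibre by two forms of degree $q$ whose only common zero is the origin.
\end{definition}

A $q$-map of $E$ restricts to a $q$-map of $E|_{Y'}$ for any subvariety $Y'\subseteq Y$.

\begin{lemma}\label{lem-torsion}
Let $f$ be a $q$-map of $E$.
Then $f$ is finite of degree $q^2$, and $(q^2-1)c_2(E)=0$.
\end{lemma}

\begin{proof}
Over an affine open set $V$ trivializing $E$, write $f=(P,Q)$.
The resultant of $P$ and $Q$ is a unit, so the ideal $(P,Q)\subseteq\OO(V)[x,y]$ contains all monomials of degree $2q-1$.
Hence the monomials of smaller degree generate $\OO(V)[x,y]$ as a module over $\OO(V)[P,Q]$, and $f$ is finite.
Its degree is $q^2$ by B\'ezout's theorem.

Let $E_0$ be the complement of the zero section.
Then $f$ is a self-map of the pair $(E,E_0)$ and multiplies the Thom class in $H^4(E,E_0;\Z)$ by $q^2$.
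Since $f$ is the identity on the zero section, restriction to it gives $c_2(E)=q^2c_2(E)$.
\end{proof}

\begin{lemma}\label{lem-kummer}
Let $Y$ be a smooth variety.
Then the following hold.
\begin{itemize}
\item[(1)] If $Y$ is simply connected and $\pi_2(Y)$ is finite, then $\OO(Y)^*=\C^*$ and $\Pic(Y)=0$.
\item[(2)] If $\OO(Y)^*=\C^*$ and $\Pic(Y)=0$, then $Y$ has no connected cyclic \'etale cover of degree at least two.
\end{itemize}
\end{lemma}

\begin{proof}
For every $m\ge 2$, the Kummer sequence gives an exact sequence
$$0\to \OO(Y)^*/(\OO(Y)^*)^m\to H^1(Y,\Z/m)\to\Pic(Y)[m]\to 0$$
and an injection $\Pic(Y)/m\to H^2(Y,\Z/m)$, which is the reduction of $c_1$.
The exact sequence gives (2).

In (1), it shows that the finitely generated group $\OO(Y)^*/\C^*$ is divisible, hence trivial.
A smooth compactification of $Y$ is simply connected, so its Picard group and the quotient $\Pic(Y)$ are finitely generated.
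By the Hurewicz theorem, $H_1(Y,\Z)=0$ and $H_2(Y,\Z)$ is finite.
Thus $H^2(Y,\Z)=0$, and the above injection is the zero map.
So $\Pic(Y)$ is divisible as well, hence trivial.
\end{proof}

\begin{lemma}\label{lem-action}
Let $p:X\to Y$ be a vector bundle over a smooth variety of general type, with sheaf of sections $E$.
Suppose $X$ has a $\G_a$-action without fixed points.
Then $p^*E$ has a nowhere vanishing section.
\end{lemma}

\begin{proof}
The vector field generating the action vanishes nowhere, because a zero of it is a fixed point.
Since $Y$ is not uniruled, $p$ contracts the general orbit.
So the vector field is a section of $T_{X/Y}\cong p^*E$.
\end{proof}

Finally, we recall Segal's theorem.
Denote by $\operatorname{Rat}_q$ the space of pairs of coprime monic polynomials of degree $q$ in one variable.
Such a pair defines a based self-map of $S^2$ of degree $q$.

\begin{theorem}\label{thm-segal}(cf.~\cite[Proposition 1.1]{Seg})
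The inclusion of $\operatorname{Rat}_q$ in the degree $q$ component of $\Omega^2S^2$ induces isomorphisms on $\pi_i$ for $i<q$.
In particular, if $q\ge 3$, then $\operatorname{Rat}_q$ is connected, and
$$\pi_1(\operatorname{Rat}_q)\cong\pi_3(S^2)=\Z,\qquad \pi_2(\operatorname{Rat}_q)\cong\pi_4(S^2)=\Z/2.$$
\end{theorem}

\section{A Universal Bundle with a Finite Endomorphism}

In this section, we construct a bundle with a $q$-map and non-zero second Chern class, over a base of large dimension.

Fix $q\ge 3$.
Let $H$ be the vector space of maps $\varphi=(P,Q):\C^2\to\C^2$, where $P$ and $Q$ are forms of degree $q$.
The resultant $\Res:H\to\C$ is an irreducible homogeneous polynomial, normalized by $\Res(x^q,y^q)=1$.
Set
$$F:=\{\varphi\in H\,|\,\Res(\varphi)=1\}.$$

\begin{lemma}\label{lem-F}
$F$ is a smooth affine variety. It is simply connected and $\pi_2(F)$ is finite.
\end{lemma}

\begin{proof}
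Let $H^\circ:=\{\Res\neq0\}$, and consider the map
$$H^\circ\to\C^2\setminus\{0\},\qquad\varphi\mapsto\varphi(1,0).$$
It is equivariant for post-composition by $\operatorname{GL}_2$, which acts transitively on the target.
So it is a fibre bundle.
Its fibre over $(1,1)$ is $\operatorname{Rat}_q$, and its base is $2$-connected.
By Theorem \ref{thm-segal}, $\pi_1(H^\circ)\cong\Z$ and $\pi_2(H^\circ)$ is a quotient of $\Z/2$.

By homogeneity, $\Res:H^\circ\to\C^*$ is a fibre bundle with smooth fibre $F$.
Since $\Res$ is reduced, a small loop around a general point of $\{\Res=0\}$ is sent to a generator of $\pi_1(\C^*)$.
Hence $\pi_1(H^\circ)\to\pi_1(\C^*)$ is a surjection from $\Z$ to $\Z$, and so an isomorphism.
The homotopy sequence now shows that $F$ is connected and simply connected, with $\pi_2(F)\cong\pi_2(H^\circ)$.
\end{proof}

\begin{proposition}\label{prop-univ}
Let $q\ge3$.
There are smooth affine varieties $M$ of arbitrarily large dimension, each with a rank two vector bundle $E$, such that:
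\begin{itemize}
\item[(A1)] $M$ is simply connected and $\pi_2(M)$ is finite.
\item[(A2)] $E$ has a $q$-map.
\item[(A3)] $c_2(E)\neq0$.
\end{itemize}
\end{proposition}

\begin{proof}
For $N\ge4$, let
$$\St:=\{(a,b)\in\Hom(\C^2,\C^N)\times\Hom(\C^N,\C^2)\,|\,b\circ a=\operatorname{id}\}.$$
This is an affine variety of dimension $4N-4$.
It is a bundle of affine spaces over the variety of injective maps $a$.
So it is smooth and homotopy equivalent to the Stiefel manifold of unitary $2$-frames in $\C^N$, which is $(2N-4)$-connected.
In particular, $\St$ is $4$-connected.

The group $\SL_2$ acts freely on $\St$ by $h\cdot(a,b)=(ah^{-1},hb)$.
It acts on $H$ by $h\cdot\varphi=h\circ\varphi\circ h^{-1}$, preserving $\Res$ and hence $F$.
Set
$$M:=(F\times\St)/\SL_2,\qquad E:=(F\times\St\times\C^2)/\SL_2.$$
A reductive group acts freely here on a smooth affine variety.
So $M$ is smooth and affine, $F\times\St\to M$ is a principal bundle (cf.~\cite{Lun}), and $E$ is the associated rank two vector bundle.
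Since $\SL_2$ is $2$-connected, (A1) follows from Lemma \ref{lem-F}.

The morphism $(\varphi,z,v)\mapsto(\varphi,z,\varphi(v))$ commutes with $\SL_2$.
It descends to a $q$-map of $E$, which gives (A2).

For (A3), let $\Gamma:=\{\operatorname{diag}(\zeta,\zeta^{-1})\,|\,\zeta^{q-1}=1\}\subseteq\SL_2$.
This group fixes $\varphi_0:=(x^q,y^q)\in F$.
So $z\mapsto(\varphi_0,z)$ induces a morphism $j:\St/\Gamma\to M$.
We have $j^*E\cong L\oplus L^{-1}$, where $L$ is the line bundle associated with a faithful character of $\Gamma$.
Thus $j^*c_2(E)=-c_1(L)^2$.
The ring $H^*(B\Gamma,\Z)$ is $\Z[t]/((q-1)t)$, with $t$ the first Chern class of that character.
Since $\St$ is $4$-connected,
$$H^4(\St/\Gamma,\Z)\cong H^4(B\Gamma,\Z)\cong\Z/(q-1),$$
and $c_1(L)^2$ is a generator.
It is non-zero because $q\ge3$.
\end{proof}

\section{Affine Lefschetz Pencils}

In this section, we lower the dimension of the base while keeping the obstruction to a nowhere vanishing section.
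We refer to \cite[Chapters 2 and 3]{Voi} for the classical Lefschetz theory.

\begin{lemma}\label{lem-pencil}
Let $M$ be a smooth affine variety of dimension $k+1\ge4$.
Then there is a regular function $g:M\to\C$ whose critical points are non-degenerate and have distinct values, with the following properties.
Here $U$ is the set of regular values, $c\in U$ is arbitrary, and $Y_c:=g^{-1}(c)$.
\begin{itemize}
\item[(1)] $g$ is a topological fibre bundle over $U$.
Up to homotopy, $M$ is obtained from $Y_c$ by attaching $(k+1)$-cells along the vanishing spheres $\delta_1,\dots,\delta_r$ of the critical points.
The corresponding monodromies on $H_k(Y_c,\Z)$ are $T_i(\gamma)=\gamma\pm(\gamma\cdot\delta_i)\delta_i$.
\item[(2)] $Y_c$ is a smooth affine variety of general type.
\item[(3)] If $k=3$, then for each $i$ there is some $\gamma\in H_3(Y_c,\Z)$ with $\gamma\cdot\delta_i\neq0$.
\end{itemize}
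\end{lemma}

\begin{proof}
Take the closure of $M$ in a projective space and resolve it by blowing up centres over the hyperplane at infinity.
This gives a smooth projective $\overline M$ such that $D:=\overline M\setminus M$ has simple normal crossings and is the support of an effective ample divisor $A$.
Let $m\gg1$, let $\sigma$ be the section of $\OO(mA)$ with divisor $mA$, and let $s$ be a general section.
Set $g: =s/\sigma$ and $\overline Y_c:=\{s=c\sigma\}$.
The sections of $\OO(mA)$ generate $2$-jets at any point and $1$-jets at any two distinct points.
A dimension count then shows that the critical points of $g$ are non-degenerate with distinct values.

By Bertini's theorem, $\{s=0\}$ is transversal to every intersection of components of $D$.
Since $\sigma|_D=0$, so is $\overline Y_c$ for {\it every} $c\in\C$.
Thus $g$ extends to a proper family of pairs $(\overline Y_c,\overline Y_c\cap D)$ over $\C$, which is a submersion on each boundary stratum.
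By Ehresmann's theorem for pairs, the family is locally trivial away from the critical points of $g$, and in particular near the boundary.
The local description of a non-degenerate critical point now gives (1).
By adjunction, $K_{\overline Y_c}=(K_{\overline M}+mA)|_{\overline Y_c}$ is ample, which gives (2).

Suppose $k=3$.
Let $V$ be the kernel of $H_3(\overline Y_c,\Q)\to H_3(\overline M,\Q)$.
We use the following classical facts on the complete linear system $|mA|$.
The vanishing cycles of its one-nodal members span $V$; they are conjugate up to sign under the monodromy of its smooth members; and the intersection form is non-degenerate on $V$.
Moreover, $V\neq0$ for $m\gg1$, because
$$b_3(\overline Y_c)\ge h^0(K_{\overline Y_c})\ge h^0(K_{\overline M}+mA)-h^0(K_{\overline M}).$$
Hence the image $\overline\delta_i$ of $\delta_i$ is non-zero, and its monodromy orbit spans $V$.

Let $I$ be the image of $H_3(Y_c,\Q)\to H_3(\overline Y_c,\Q)$.
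The smooth members transversal to $D$ form a dense Zariski open subset of the variety of smooth members, so they give the whole monodromy group.
Therefore $I$ is stable under monodromy.
As $\overline\delta_i\in I$, we get $V\subseteq I$.
Now (3) follows from the non-degeneracy on $V$.
\end{proof}

\begin{lemma}\label{lem-cut}
Let $k\ge4$ and $q\ge3$.
Then there is a smooth affine variety $M$ of general type and of dimension $k$, with a rank two bundle $E$ satisfying (A1)--(A3).
\end{lemma}

\begin{proof}
Start with a pair from Proposition \ref{prop-univ} of dimension greater than $k$, and pass repeatedly to a fibre as in Lemma \ref{lem-pencil}.
All the cells involved have dimension at least five.
So at each step $\pi_1$ and $\pi_2$ are unchanged, and the restriction on $H^4(-,\Z)$ is injective.
\end{proof}

A smooth affine threefold has $H^4=0$, so Lemma \ref{lem-cut} cannot hold for $k=3$.
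The next result replaces it.

\begin{proposition}\label{prop-three}
Let $M$ be a smooth affine fourfold and $E$ a rank two bundle such that $c_2(E)$ is a non-zero torsion class.
Let $g$ be as in Lemma \ref{lem-pencil}, and let $p_c:X_c\to Y_c$ be the total space of $E|_{Y_c}$.
Then, for all but countably many $c\in U$, the bundle $p_c^*E$ has no nowhere vanishing section.
\end{proposition}

\begin{proof}
Assume that such a section exists for uncountably many $c$.

{\bf Step 1.} We spread the sections out.
Let $p:\mathcal X\to M$ be the total space of $E$; it is affine.
A nowhere vanishing section on the affine variety $X_c$ pairs to $1$ with a section of the dual bundle, and both sections extend to $\mathcal X$.
So for uncountably many $c$ we can solve
$$1-\langle\eta,\xi\rangle=(g\circ p-c)\,h,\qquad \xi\in H^0(p^*E),\quad\eta\in H^0(p^*E^\vee),\quad h\in\OO(\mathcal X).$$
These three vector spaces have countable dimension.
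Hence the solutions $(c,\xi,\eta,h)$ form a countable union of algebraic sets of finite type, and one of them dominates the $c$-line.
Choose a curve in it which still dominates the line, and shrink it.
We obtain a connected finite \'etale cover $S\to U'$ of a dense Zariski open subset $U'\subseteq U$, such that the pullback of $E$ to $\mathcal X\times_{\C}S$ has a nowhere vanishing section.
This variety is a vector bundle over $M_S:=M\times_{\C}S$.
Therefore $c_2(E)$ vanishes in $H^4(M_S,\Z)$.

{\bf Step 2.} We use the exact sequence
$$H^3(-,\Q)\to H^3(-,\Q/\Z)\xrightarrow{\ \partial\ }H^4(-,\Z)\to H^4(-,\Q).$$
Since $c_2(E)$ is torsion, $c_2(E)=\partial\alpha$ for some $\alpha\in H^3(M,\Q/\Z)$.
By Step 1, the pullback of $\alpha$ to $M_S$ lifts to $H^3(M_S,\Q)$.
Restrict a lift to a fibre $Y_c$ of $M_S\to S$.
We get a homomorphism
$$\beta:H_3(Y_c,\Z)\to\Q$$
which lifts $\alpha|_{Y_c}$ and is invariant under $\pi_1(S)$.

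{\bf Step 3.} The image of $\pi_1(S)$ has finite index in $\pi_1(U)$.
So for each $i$ there is some $\ell\ge1$ with $\beta\circ T_i^\ell=\beta$.
The intersection form on $H_3(Y_c,\Z)$ is skew-symmetric, hence $\delta_i\cdot\delta_i=0$ and
$$T_i^\ell(\gamma)=\gamma\pm\ell(\gamma\cdot\delta_i)\delta_i.$$
By Lemma \ref{lem-pencil} (3), it follows that $\beta(\delta_i)=0$.
By Lemma \ref{lem-pencil} (1),
$$H_3(M,\Z)=H_3(Y_c,\Z)/\langle\delta_1,\dots,\delta_r\rangle.$$
So $\beta$ descends to a homomorphism $H_3(M,\Z)\to\Q$.
As $\Q/\Z$ is divisible, $H^3(M,\Q/\Z)=\Hom(H_3(M,\Z),\Q/\Z)$, and this homomorphism lifts $\alpha$.
Thus $c_2(E)=\partial\alpha=0$, against the assumption.
\end{proof}

\section{The Counterexamples: Proof of Theorem \ref{main-counter}}

\begin{proof}[Proof of Theorem \ref{main-counter}]
We first find a smooth affine variety $Y$ of general type and of dimension $n-2$, and a rank two bundle $E$ with total space $p:X\to Y$, such that (A1) and (A2) hold and $p^*E$ has no nowhere vanishing section.

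If $n\ge6$, apply Lemma \ref{lem-cut} with $k=n-2$.
Since $p$ is a homotopy equivalence, $c_2(p^*E)\neq0$.
This is the Euler class of $p^*E$, so every section has a zero.

If $n=5$, take $(M,E)$ from Lemma \ref{lem-cut} with $k=4$.
The class $c_2(E)$ is non-zero, and it is torsion by Lemma \ref{lem-torsion}.
Let $Y:=Y_c$ for some $c$ outside the countable set of Proposition \ref{prop-three}.
It is of general type.
It satisfies (A1) because $M$ is obtained from it by attaching $4$-cells, and (A2) holds by restriction.

In both cases $X$ is smooth, affine and homotopy equivalent to $Y$.
It is covered by affine lines, so $\overline\kappa(X)=-\infty$.
The rest of (1) follows from (A1) and Lemma \ref{lem-kummer}.
Assertion (2) follows from (A2) and Lemma \ref{lem-torsion}, and (3) from Lemma \ref{lem-action}.

Since $X$ is simply connected, it is its only connected finite \'etale cover, and it has no factor $\G_m$.
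A factor $\A^1$ would give a $\G_a$-action by translations, which (3) excludes.
\end{proof}

\begin{remark}
For $n=5$ the obstruction is purely algebraic.
The Stein manifold $Y$ has the homotopy type of a $3$-dimensional complex and $B\SL_2$ is $3$-connected, so $E|_Y$ is topologically trivial.
By Grauert's theorem \cite{Gra}, it is holomorphically trivial.
Hence $X$ is biholomorphic to $Y\times\C^2$, although it has no algebraic factor $\A^1$.
\end{remark}

\section{Relative Dimension One: Proof of Theorem \ref{main-curve}}

Throughout this section, we keep the assumptions of Theorem \ref{main-curve}.
Set $d:=\deg f$ and $R:=\OO(X)$.
The ring $R$ is factorial, with unit group $\C^*$.

Let $K$ be the algebraic closure of $\C(B)$ in $\C(X)$.
Then $f^*K\subseteq K$, and equality holds by comparing degrees over $f^*\C(B)=\C(B)$.
Replacing $B$ by its normalization in $K$, we may assume $K=\C(B)$.
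The generic fibre $C$ of $\pi$ is then a smooth, geometrically integral affine curve over $K$.
A prime divisor of $X$, or a prime element of $R$ defining it, is {\it vertical} if it does not dominate $B$.

\begin{lemma}\label{lem-line}
$C\cong\A^1_K$.
\end{lemma}

\begin{proof}
The map $f$ induces a finite $K$-morphism $C\to C'$ of degree $d$, where $C'$ is the base change of $C$ by $g$.
Over $\overline K$, the two curves have the same genus $\gamma$ and the same number $s\ge1$ of punctures.
The Hurwitz formula reads
$$2\gamma-2+s=d(2\gamma-2+s)+\rho,$$
where $\rho\ge0$ is the degree of the ramification divisor on $C$.
So $\gamma=0$ and $s\le2$.
If $s=1$, the puncture is $K$-rational and $C\cong\A^1_K$.

Suppose $s=2$, so that $\rho=0$.
We claim that $f$ is \'etale.
For a vertical prime divisor $D$, define $m(D)\ge1$ by $\ord_D(K^*)=m(D)\Z$.
By generic smoothness, the set $\mathcal S:=\{D\,|\,m(D)>1\}$ is finite.
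Let $e(D)$ be the ramification index of $f$ along $D$.
Since $f^*K=K$, we have
$$m(D)=e(D)\,m(f(D)).$$
So $e(D)=1$ outside $\mathcal S$, and every prime divisor lying over a member of $\mathcal S$ belongs to $\mathcal S$.
As $f$ is surjective and $\mathcal S$ is finite, $f$ permutes $\mathcal S$.
Multiplying the above equalities over $\mathcal S$ gives $e(D)=1$ there as well.
The claim follows from the purity of the branch locus.

Let $K'$ be the field of definition of the two punctures of $C$, so $[K':K]\le2$.
Over $K'$, both $C$ and $C'$ become $\G_m$, and the map becomes $u\mapsto au^{\pm d}$.
Hence $\C(X)$ lies in a radical extension of $f^*\C(X)$.
The Galois closure of $f$ is therefore a non-trivial \'etale cover of $X$ with solvable group.
Such a group has a non-trivial cyclic quotient, contradicting Lemma \ref{lem-kummer} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-curve}]
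By Lemma \ref{lem-line}, $R\otimes_{\OO(B)}K=K[t]$.
A vertical prime is a unit of this ring, so it lies in $K$.
Conversely, the divisor of any element of $K^*$ is vertical.
Thus $A:=R\cap K$ is factorial, and its primes are the vertical primes of $R$.
We will choose $t$ so that $R=A[t]$.

{\bf Step 1.} Define the normalized trace
$$\tau:=(f^*)^{-1}\circ\tfrac1d\operatorname{Tr}_{\C(X)/f^*\C(X)}:\C(X)\to\C(X).$$
It satisfies $\tau(1)=1$, $\tau(R)\subseteq R$ and $\tau(f^*a\cdot h)=a\,\tau(h)$.
On $K$ it is the inverse of $f^*$.
So $f^*$ is an automorphism of $A$, and it permutes the vertical primes up to scalars.

Write $f^*t=P(t)$, where $P\in K[T]$ has degree $d$.
Then $t$ is a root of the irreducible polynomial $P(T)-f^*t$ over $f^*\C(X)=K(f^*t)$.
Since $d\ge2$, the two highest coefficients of this polynomial lie in $K$, so $\tau(t)\in K$.
Replacing $t$ by $t-f^*\tau(t)$, we get $\tau(t)=0$.
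Multiplying $t$ by an element of $K^*$ preserves this.
So we may assume
$$\tau(t)=0,\qquad\ord_a(t)=0\ \text{ for every vertical prime }a.$$

{\bf Step 2.} For a vertical prime $a$, let $L_a$ be the residue field of $R_{(a)}$, and let $k_a\subseteq L_a$ be that of $A_{(a)}$.
Let $k'_a$ be the algebraic closure of $k_a$ in $L_a$, and set $\nu(a):=[k'_a:k_a]<\infty$.

Since $R$ is finitely generated, $R\subseteq A_{(a)}[t]$ for all but finitely many $a$.
For such $a$, the field $L_a$ is generated over $k_a$ by the residue $\overline t$.
This residue is transcendental over $k_a$, because
$$\operatorname{trdeg}_{\C}k_a<\dim(B)=\operatorname{trdeg}_{\C}L_a.$$
So $\nu(a)=1$ for all but finitely many $a$.

Let $b:=f^*a$.
Then $f^*$ embeds $L_a$ in $L_b$ and maps $k_a$ onto $k_b$.
Hence $\nu(a)\le\nu(b)$.
Along an infinite orbit of the permutation $a\mapsto f^*a$, the function $\nu$ is non-decreasing and eventually $1$.
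Along a finite orbit it is constant.
In both cases $\nu(a)=\nu(b)$, that is,
$$k'_b=f^*k'_a.$$

{\bf Step 3.} We claim that $\overline t\in L_b$ is transcendental over $k_b$ for every vertical prime $b=f^*a$.
Otherwise, by Step 2, we can write
$$t=f^*y+bh,\qquad y\in R_{(a)},\quad h\in R_{(b)}.$$
Since $(b)$ is the only prime over $(a)$, the ring $R_{(b)}$ is the integral closure of $f^*R_{(a)}$ in $\C(X)$.
So $\tau(h)\in R_{(a)}$.
Applying $\tau$ gives $0=y+a\,\tau(h)$.
Then $\ord_a(y)>0$ and hence $\ord_b(t)>0$, contrary to Step 1.

By the claim, for every vertical prime $b$ and all $c_i\in K$, we have
$$\ord_b\Big(\sum_i c_it^i\Big)=\min_i\ord_b(c_i).$$
Since $R$ is normal, it consists of the elements of $K[t]$ having non-negative order at every vertical prime.
Therefore $R=A[t]$.
The ring $A\cong R/(t)$ is finitely generated, and $X\cong\operatorname{Spec}(A)\times\A^1$.
\end{proof}

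\end{document}
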